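\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{Prop}[thm]{Proposition}
\newtheorem{Rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title[Uniqueness for the nonlinear Hartree equation]{Uniqueness and nondegeneracy of positive solutions to the nonlinear Hartree equation in a ball up to the critical exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $B$ be the unit ball of $\R^n$, $n\ge3$, and let $\lambda_1$ be its first Dirichlet eigenvalue. We prove that the problem
\[
-\Delta u=\lambda u+(|x|^{-\mu}\ast u^p)u^{p-1},\quad u>0\quad\mbox{in }B,\qquad u=0\quad\mbox{on }\partial B,
\]
has at most one solution for every $\mu\in(0,n)$, every $1<p\le\frac{2n-\mu}{n-2}$ and every $\lambda\in[0,\lambda_1)$. For $p\ge2$, all negative $\lambda$ are also allowed. The solution has least energy, is nondegenerate and has Morse index one. We deduce the exact range of solvability at the critical exponent, which is $\lambda_1/4<\lambda<\lambda_1$ in dimension three. We also obtain the exact blow-up rate near the critical exponent, for all $n$ and $\mu$ and with no assumption on the energy.
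\end{abstract}

\maketitle

\section{Introduction}
\subsection{Motivation and main results}
This paper classifies the solutions of the nonlocal problem
\begin{equation}\label{P}
\left\{
\begin{aligned}
&-\Delta u=\lambda u+(|x|^{-\mu}\ast u^{p})u^{p-1}&&\mbox{in }B,\\
&u>0&&\mbox{in }B,\\
&u=0&&\mbox{on }\partial B.
\end{aligned}
\right.
\end{equation}
Here $B$ is the unit ball of $\R^n$, $n\ge3$, $\mu\in(0,n)$ and $1<p\le p^*:=\frac{2n-\mu}{n-2}$. Solutions belong to $C^2(B)\cap C(\overline B)$ and are extended by zero. They can exist only if $\lambda$ is below the first Dirichlet eigenvalue $\lambda_1$.

The local counterpart of \eqref{P} is
\begin{equation}\label{local}
-\Delta u=\lambda u+u^q,\quad u>0\quad\mbox{in }B,\qquad u=0\quad\mbox{on }\partial B,\qquad 1<q\le\tfrac{n+2}{n-2}.
\end{equation}
Gidas, Ni and Nirenberg \cite{GNN} showed that its solutions are radial. Uniqueness is due to them for $\lambda=0$ and to Kwong \cite{Kwong} for $\lambda<0$. For $\lambda>0$ it was completed by Zhang \cite{Zhang}, Kwong and Li \cite{KL}, Srikanth \cite{Sri}, and Adimurthi and Yadava \cite{AY}. At the critical exponent, Brezis and Nirenberg \cite{BN} found the exact set of $\lambda$ for which a solution exists. The blow-up as $q$ approaches this exponent was described in \cite{AP,BP} for the ball and in \cite{Han,Rey} for general domains.

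For the Hartree equation in a bounded domain, Gao and Yang \cite{GY} developed the existence theory at $p=p^*$. Later work has mostly concerned concentrating solutions. Cingolani, Yang and Zhao \cite{CYZ} determined the blow-up of least energy solutions as $p\uparrow p^*$ when $\mu=n-2$ and $n=3,4,5$, and asked about other values of $n$ and $\mu$. Further properties of single blow-up solutions, including local uniqueness, are studied in \cite{SYZ,CCYZ}, and the three-dimensional critical problem in \cite{Gao,WY}. These results describe particular families of solutions. They do not say whether there are others.

Global uniqueness results have mainly concerned the whole space. They begin with Lieb \cite{Lieb77} and Lenzmann \cite{Len} for the Choquard--Pekar equation; see \cite{FLZ,XZZ} for recent work on the general Choquard equation. In a ball, Feliciangeli and Seiringer \cite{FS} treated minimizers of the Pekar functional. To our knowledge, no analogue of the uniqueness theorem for \eqref{local} was available for \eqref{P}. The classical proofs rest on shooting, Sturm comparison and ODE energy functions, whereas radial solutions of \eqref{P} do not in general solve an ODE.

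To state our results, put
\[
\|v\|_\lambda^2=\int_B(|\nabla v|^2-\lambda v^2),\qquad
D_p(v)=\iint\frac{v_+^p(x)\,v_+^p(y)}{|x-y|^{\mu}}\,dx\,dy,\qquad
S_{\lambda,p}=\inf_{\substack{v\in H^1_0(B)\\ v_+\not\equiv0}}\frac{\|v\|_\lambda^2}{D_p(v)^{1/p}}.
\]
A solution has \emph{least energy} if it attains $S_{\lambda,p}$. The linearized operator at a solution $u$ is
\[
L\phi=-\Delta\phi-\lambda\phi-(p-1)(|x|^{-\mu}\ast u^p)u^{p-2}\phi-p\,u^{p-1}\big(|x|^{-\mu}\ast(u^{p-1}\phi)\big).
\]
Our standing assumption is
\begin{equation}\label{H}
n\ge3,\qquad0<\mu<n,\qquad1<p\le p^*,\qquad\lambda<\lambda_1,\qquad\lambda\ge0\ \mbox{ if }p<2.
\end{equation}

\begin{thm}\label{main}
Assume \eqref{H}. Then \eqref{P} has at most one solution. If $u$ is a solution, then
\begin{itemize}
\item[$(a)$] $u$ is radial, nonincreasing and of least energy;
\item[$(b)$] $L$ has trivial kernel and Morse index one in $H^1_0(B)$.
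\end{itemize}
\end{thm}

Since every solution is a minimizer, we can decide exactly when one exists.

\begin{thm}\label{range}
Assume \eqref{H}. If $p<p^*$, then \eqref{P} has exactly one solution. If $p=p^*$, it has exactly one solution when
\[
0<\lambda<\lambda_1\quad(n\ge4),\qquad\qquad\tfrac14\lambda_1<\lambda<\lambda_1\quad(n=3),
\]
and none otherwise.
\end{thm}

Existence for $n\ge4$ is known from \cite{GY}. The new points are the exact count and, for $n=3$ and $0<\lambda\le\lambda_1/4$, the absence of solutions of any energy.

The last theorem gives the blow-up asymptotics asked for in \cite{CYZ}, in the case of the ball. Set
\[
I_\mu=\frac{\pi^{n/2}\,\Gamma(\frac{n-\mu}2)}{\Gamma(n-\frac\mu2)},\qquad
\gamma=\Big(\frac{I_\mu}{n(n-2)}\Big)^{\frac2{n+2-\mu}}.
\]

\begin{thm}\label{blow}
Let $n\ge3$ and $0<\mu<n$, and let $u_\epsilon$ be the solution of \eqref{P} with $\lambda=0$ and $p=p^*-\epsilon$. As $\epsilon\to0$,
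\[
\epsilon\|u_\epsilon\|_\infty^2\to\frac{2p^*\,\Gamma(n)}{n\,\Gamma(n/2)^2}\,\gamma^{-\frac{n-2}2},
\qquad
\|u_\epsilon\|_\infty u_\epsilon\to\gamma^{-\frac{n-2}2}\big(|x|^{2-n}-1\big)\ \mbox{ in }C^1_{loc}(\overline B\setminus\{0\}).
\]
\end{thm}

The main step is to prove that an arbitrary solution is a nondegenerate local minimizer of the quotient defining $S_{\lambda,p}$. We write perturbations as $\phi=uf$ and show that the linearized problem preserves the class of radially nondecreasing $f$. The Riesz potential is only shown to preserve monotonicity of averages over balls, but this holds for every $\mu$, and the Green operator turns it back into pointwise monotonicity. For a monotone $f$, the Pohozaev identity then determines the sign of the second radial eigenvalue. A mountain pass argument gives uniqueness, with no need for a priori bounds.

Several ingredients are classical. Testing against the generator of dilations is standard in uniqueness proofs \cite{Kwong,FLS}, and monotone quotients were combined with the Pohozaev identity for the local equation in \cite{AY}. The one-sign-change argument in Section \ref{s6} belongs to the theory of total positivity \cite{Karlin}. Nonradial perturbations are handled by the usual Perron--Frobenius argument, as in \cite{Len}.

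\begin{Rem}
The case $p<2$, $\lambda<0$ is not covered. The proof also depends on radial symmetry. It is natural to ask whether uniqueness holds in every bounded convex domain, and we do not settle this. For the local equation with $\lambda=0$, the planar case was obtained only recently \cite{CLPZZ,BCDT}.
\end{Rem}

\subsection{Structure of the paper}
Section \ref{s2} contains the symmetry of solutions and the Pohozaev-type identities. In Section \ref{s3} we prove nondegeneracy, assuming Proposition \ref{mono}. Theorem \ref{main} is proved in Section \ref{s4}, and Theorems \ref{range} and \ref{blow} in Section \ref{s5}. Section \ref{s6} proves Proposition \ref{mono}. Three technical lemmata are collected in the appendix.

\subsection{Notations}
We write $K(x)=|x|^{-\mu}$, $d(x)=1-|x|$, $2^*=\frac{2n}{n-2}$, $\omega_n=|\partial B|$ and $B_r=\{|x|<r\}$. Radial functions are identified with functions of $r=|x|$. Positive constants $c,C$ may change from line to line. To a solution $u$ we associate
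\[
V=K\ast u^p,\qquad h=Vu^{p-1},\qquad d\sigma=Vu^p\,dx,\qquad Pf=\frac{K\ast(u^pf)}{V},
\]
\[
\theta=-\frac{x\cdot\nabla u}{u},\qquad \Pi=\int_{\partial B}|\nabla u|^2 .
\]
Note that $P1=1$ and $\int Pf\,d\sigma=\int f\,d\sigma$. We often use Hardy's inequality $\|\phi/d\|_q\le C\|\nabla\phi\|_q$, valid in $W_0^{1,q}(B)$ for $1<q<\infty$. HLS stands for Hardy--Littlewood--Sobolev.

\section{Symmetry and Pohozaev-type identities}\label{s2}
In this section and the next, $u$ is any solution of \eqref{P}.

\subsection{Radial symmetry}
We use moving planes in the small-measure form of \cite{BeN}. Hardy's inequality takes care of the case $p<2$.

\begin{lem}\label{sym}
We have $u\in C^2(\overline B)$, $V\in C^1(\R^n)$ and $cd\le u\le Cd$ in $B$. Both $u$ and $V$ are radial and nonincreasing.
\end{lem}
\begin{proof}
Since $\Delta u$ is bounded, $u\in C^1(\overline B)$. Then $u^p$ and $V$ belong to $C^1(\R^n)$, and Schauder estimates give $u\in C^2(\overline B)$. Hopf's lemma gives $u\ge cd$. In particular,
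\begin{equation}\label{hardy}
Vu^{p-2}\le C/d .
\end{equation}

For $t\in(0,1)$, let $x^t$ be the reflection of $x$ in $\{x_1=t\}$. Put $u_t(x)=u(x^t)$, $V_t(x)=V(x^t)$, $\Sigma_t=B\cap\{x_1>t\}$ and $w_t=(u-u_t)_+\mathbf 1_{\Sigma_t}\in H^1_0(B)$. For $x\in\Sigma_t$,
\begin{equation}\label{refl}
V(x)-V_t(x)=\int_{\{y_1>t\}}\big(K(x-y)-K(x^t-y)\big)(u^p-u_t^p)(y)\,dy\le C\,(K\ast w_t)(x).
\end{equation}
Where $w_t>0$ we have $u^{p-1}-u_t^{p-1}\le\max\{1,p-1\}u^{p-2}w_t$, and therefore
\[
-\Delta(u-u_t)=\lambda w_t+(V-V_t)u_t^{p-1}+V(u^{p-1}-u_t^{p-1})\le C\big(w_t/d+K\ast w_t\big).
\]
We test with $w_t$ and use the inequalities of Hardy, Young and Sobolev:
\[
\|\nabla w_t\|_2^2\le C\|w_t\|_2\|\nabla w_t\|_2\le C|\{w_t>0\}|^{1/n}\|\nabla w_t\|_2^2 .
\]
Hence there is $\delta>0$, independent of $t$, such that $|\{w_t>0\}|<\delta$ implies $w_t=0$. This applies to $t$ close to $1$.

Let $t_0$ be the infimum of those $t>0$ such that $w_s=0$ for all $s\in[t,1)$, and suppose that $t_0>0$. By \eqref{refl}, $u_{t_0}-u$ is a nonnegative supersolution of $-\Delta-\lambda$ in $\Sigma_{t_0}$. It is positive on $\partial B\cap\{x_1>t_0\}$, hence in $\Sigma_{t_0}$. Thus $|\{w_t>0\}|\to0$ as $t\to t_0$, which contradicts the definition of $t_0$. So $t_0=0$ in every direction, and $u$ is radial and nonincreasing. The same holds for $V$, which is the convolution of two such functions.
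\end{proof}

\subsection{The Pohozaev-type identities}
The homogeneity of $K$ gives
\begin{equation}\label{euler}
x\cdot\nabla V=(n-\mu)V+K\ast(x\cdot\nabla u^p).
\end{equation}

\begin{lem}\label{cov}
We have $2p\int\theta\,d\sigma=(2n-\mu)\sigma(B)$. Moreover, if $f\in C(\overline B)\cap C^1(B)$ is radial and nondecreasing and $\int f\,d\sigma=0$, then
\[
\int\theta\,(pPf+sf)\,d\sigma\ge0\qquad\mbox{for every }s\in[0,p].
\]
\end{lem}
\begin{proof}
Let $f\in C(\overline B)\cap C^1(B)$ be radial and nondecreasing, and put $J(f)=-\int u^pf\,x\cdot\nabla V$. Since $p\theta u^p=-x\cdot\nabla u^p$, formula \eqref{euler} and an integration by parts give, respectively,
\[
p\int\theta\,Pf\,d\sigma=(n-\mu)\int f\,d\sigma+J(f),\qquad
p\int\theta f\,d\sigma=\int(nf+rf')\,d\sigma-J(f).
\]
Adding these identities for $f=1$ proves the first claim. If $\int f\,d\sigma=0$, they give
\[
\int\theta\,(pPf+sf)\,d\sigma=\Big(1-\frac sp\Big)J(f)+\frac sp\int rf'\,d\sigma ,
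\]
so it remains to show that $J(f)\ge0$.

Let $V_\delta=(|x|^2+\delta)^{-\mu/2}\ast u^p$. Then $V_\delta\to V$ in $C^1(\overline B)$ as $\delta\to0$, because $u^p\in C^1_c(\R^n)$. We write $2x\cdot(x-y)=|x-y|^2+|x|^2-|y|^2$ and symmetrize, to obtain
\begin{align*}
-\int u^pf\,x\cdot\nabla V_\delta
={}&\frac\mu2\iint\frac{|x-y|^2f(x)}{(|x-y|^2+\delta)^{\frac\mu2+1}}\,u^p(x)u^p(y)\,dx\,dy\\
&+\frac\mu4\iint\frac{(|x|^2-|y|^2)(f(x)-f(y))}{(|x-y|^2+\delta)^{\frac\mu2+1}}\,u^p(x)u^p(y)\,dx\,dy .
\end{align*}
The first term tends to $\frac\mu2\int f\,d\sigma=0$, and the second is nonnegative.
\end{proof}

Differentiating the equation and using \eqref{euler}, we find, in the sense of distributions in $B$,
\begin{equation}\label{Lrel}
Lu=-(2p-2)h,\qquad L(\partial_1u)=0,\qquad L(x\cdot\nabla u)=2\lambda u+(n+2-\mu)h .
\end{equation}

\begin{lem}\label{poho}
For $\phi\in W^{2,q}(B)\cap H_0^1(B)$ with $q>n$,
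\begin{align}
\int_B(x\cdot\nabla u)\,L\phi&=\int_B\big(2\lambda u+(n+2-\mu)h\big)\phi-u'(1)\int_{\partial B}\partial_\nu\phi,\label{dil}\\
\int_B\partial_1u\,L\phi&=-\int_{\partial B}\partial_1u\,\partial_\nu\phi .\label{tra}
\end{align}
Furthermore,
\begin{equation}\label{Pi}
0<\Pi=2\lambda\int_Bu^2+\frac{(n-2)(p^*-p)}{p}\,\sigma(B).
\end{equation}
\end{lem}
\begin{proof}
Let $\zeta$ be $x\cdot\nabla u$ or $\partial_1u$. Then $\zeta\in C^1(\overline B)$, and $|\Delta\zeta|\le C/d$ by \eqref{hardy} and \eqref{Lrel}. By Hardy's inequality and density, $\int\nabla\zeta\cdot\nabla\phi=-\int\phi\Delta\zeta$. Hence $\int\zeta L\phi=\int\phi L\zeta-\int_{\partial B}\zeta\,\partial_\nu\phi$, which gives \eqref{dil} and \eqref{tra}. With $\phi=u$, identity \eqref{dil} reads
\[
(2p-2)\int\theta\,d\sigma=2\lambda\int_Bu^2+(n+2-\mu)\sigma(B)-\Pi .
\]
Now \eqref{Pi} follows from Lemma \ref{cov} and $u'(1)<0$.
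\end{proof}

\section{Nondegeneracy of arbitrary solutions}\label{s3}
Let $\kappa=0$ if $\lambda\ge0$, and $\kappa=1$ if $\lambda<0$. By \eqref{H}, $p-1-\kappa\ge0$. Define
\[
L_0=-\Delta-\lambda-\kappa Vu^{p-2},\qquad Af=pPf+(p-1-\kappa)f,
\]
so that $L(uf)=L_0(uf)-hAf$. The following property replaces Sturm theory. It is proved in Section \ref{s6}.

\begin{Prop}\label{mono}
Let $f$ be continuous and nondecreasing on $[0,1)$, with $uf$ bounded. If $z\in H^1_0(B)$ is a radial solution of $L_0z=hAf$, then $z/u$ is continuous and nondecreasing on $[0,1]$.
\end{Prop}

The quadratic form of $L$ is $Q=a-b$, where $a$ is the form of $L_0$ and
\[
b(\phi,\chi)=p\int_Bu^{p-1}\chi\;K\ast(u^{p-1}\phi)+(p-1-\kappa)\int_BVu^{p-2}\phi\chi .
\]
The form $b$ is positive definite, because the Riesz kernel is. It is compact on $H^1_0(B)$, because \eqref{hardy} gives $b(\phi,\phi)\le C\|\phi\|_2\|\nabla\phi\|_2$. Let
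\[
H^\perp=\Big\{\phi\in H^1_0(B):\int_Bh\phi=0\Big\}.
\]
This is the orthogonal complement of $u$ for the norm $\|\cdot\|_\lambda$. The form $a$ is coercive on $H^\perp$. This is clear if $\kappa=0$. If $\kappa=1$, then $L_0$ has a bounded potential and $L_0u=0$, so zero is its first eigenvalue, with eigenspace $\R u$.

We can therefore define a compact, positive operator $T$ on $H^\perp$, self-adjoint with respect to $a$, by
\begin{equation}\label{T}
a(T\phi,\chi)=b(\phi,\chi),\qquad\phi,\chi\in H^\perp .
\end{equation}
It commutes with the action of $O(n)$. Both sides of \eqref{T} vanish for $\chi=u$, so \eqref{T} holds for all $\chi\in H^1_0(B)$. In other words, $L_0(T(uf))=hAf$. By Proposition \ref{mono}, $T$ maps the cone
\[
\mathcal C=\{uf\in H^\perp:\ f\mbox{ is continuous and nondecreasing on }[0,1]\}
\]
into itself.

\begin{Prop}\label{coer}
The largest eigenvalue $\Lambda$ of $T$ satisfies $\Lambda<1$. Consequently,
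\[
Q(\phi,\phi)\ge c\|\phi\|_\lambda^2\qquad\mbox{for all }\phi\in H^\perp .
\]
\end{Prop}
\begin{proof}
Let $E$ be the eigenspace of $\Lambda>0$. By Lemma \ref{reg}, $E\subset W^{2,q}(B)$ for all $q<\infty$. If $E$ contains a nonradial function, then it contains a nonzero function that is odd under some reflection. So there are two cases.

\textbf{Case 1: $E$ consists of radial functions.}
The functions $uf\in H^\perp$ with $f\in C^1[0,1]$ are dense in the radial part of $H^\perp$, and each is a difference of two elements of $\mathcal C$. Hence some $\phi_0\in\mathcal C$ has a nonzero projection $\phi$ onto $E$. Since $\phi=\lim_k\Lambda^{-k}T^k\phi_0$, we have $\phi=uf$ with $f$ nondecreasing. By the regularity of $\phi$, we also have $f\in C(\overline B)\cap C^1(B)$ and $\phi'(1)=u'(1)f(1)$. As $\int f\,d\sigma=0$, the function $f$ is not constant and $f(1)>0$.

The eigenvalue equation says that $L\phi=(\Lambda^{-1}-1)hAf$. Inserting this in \eqref{dil} gives
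\begin{equation}\label{key}
(\Lambda^{-1}-1)\int\theta\,Af\,d\sigma=\Pi f(1)-2\lambda\int_Bu^2f .
\end{equation}
We claim that the right-hand side is positive. This is clear for $\lambda=0$. For $\lambda>0$, identity \eqref{Pi} and $p\le p^*$ give
\[
2\lambda\int_Bu^2f<2\lambda f(1)\int_Bu^2\le\Pi f(1).
\]
For $\lambda<0$ we have $p\ge2$, so $g=1/(Vu^{p-2})$ is nondecreasing. If $r_0<1$ is a zero of $f$, then
\[
\int_Bu^2f=\int\big(g-g(r_0)\big)f\,d\sigma\ge0 .
\]
This proves the claim. By Lemma \ref{cov}, $\int\theta Af\,d\sigma\ge0$, so \eqref{key} forces $\Lambda<1$.

\textbf{Case 2: $E$ contains a function $\phi\neq0$ that is odd in $x_1$.}
Let $B^+=B\cap\{x_1>0\}$, and let $\bar y$ be the reflection of $y$ in $\{y_1=0\}$. On odd functions, $K$ acts through the kernel $K(x-y)-K(x-\bar y)$, which is positive on $B^+\times B^+$. Replacing $\phi$ by $\operatorname{sign}(x_1)|\phi|$ therefore preserves $a(\phi,\phi)$ and does not decrease $b(\phi,\phi)$. So we may assume that $\phi\ge0$ in $B^+$.

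Then $(-\Delta-\lambda)\phi\ge0$ in $B^+$, and Hopf's lemma gives $\partial_\nu\phi<0$ on $\partial B\cap\{x_1>0\}$. Writing $\phi=uf$, we get from \eqref{tra}
\[
(\Lambda^{-1}-1)\int_B(-\partial_1u)\,hAf=\int_{\partial B}\partial_1u\,\partial_\nu\phi>0 .
\]
Both $-\partial_1u$ and $hAf$ are odd in $x_1$ and nonnegative in $B^+$. Hence $\Lambda<1$.

In both cases $Q\ge(1-\Lambda)a$ on $H^\perp$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s4}
\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{Lrel}, $Q(u,u)<0$ and $Q(u,\phi)=0$ for $\phi\in H^\perp$. So $(b)$ follows from Proposition \ref{coer}. In view of Lemma \ref{sym}, only uniqueness and minimality remain.

Let $\mathbb S=\{v\in H^1_0(B):\|v\|_\lambda=1\}$. By homogeneity, $\sup_{\mathbb S}D_p=S_{\lambda,p}^{-p}$, and a solution $u$ is determined by $e=u/\|u\|_\lambda$.

\textbf{Step 1: every solution gives a strict local maximum of $D_p$ on $\mathbb S$.}
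We have $D_p(u)=\|u\|^2_\lambda$. For $\phi\in H^\perp$, Lemma \ref{taylor} gives
\[
D_p\Big(\frac{u+\phi}{\|u+\phi\|_\lambda}\Big)=D_p(e)\Big(1-p\,\frac{Q(\phi,\phi)}{\|u\|_\lambda^2}+o(\|\phi\|^2_\lambda)\Big).
\]
By Proposition \ref{coer},
\begin{equation}\label{strict}
D_p(v)\le D_p(e)-c\|v-e\|^2_\lambda\qquad\mbox{for }v\in\mathbb S\mbox{ close to }e .
\end{equation}

\textbf{Step 2: the case $p<p^*$.}
By the HLS inequality and the compact Sobolev embedding, $D_p$ is weakly sequentially continuous and of class $C^1$, with compact derivative. Hence $D_p|_{\mathbb S}$ attains its supremum and satisfies the Palais--Smale condition at positive levels. A critical point $e$ at a positive level satisfies
\[
D_p(e)(-\Delta-\lambda)e=(K\ast e_+^p)e_+^{p-1}.
\]
Testing with $e_-$ shows that $e\ge0$. By the usual subcritical bootstrap and the strong maximum principle, a multiple of $e$ solves \eqref{P}. Thus a least energy solution exists, and \eqref{strict} holds at every critical point of positive level.

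Suppose that there are two such points $e_0\ne e_1$. Let $m$ be the supremum, over all paths in $\mathbb S$ from $e_0$ to $e_1$, of the minimum of $D_p$ along the path. The normalized segment shows that $m>0$, and \eqref{strict} shows that $m<\min\{D_p(e_0),D_p(e_1)\}$.

The set of critical points at level $m$ is compact, and it is discrete by \eqref{strict}. So it is finite, possibly empty. Let $N\subset\mathbb S$ be the union of small open balls centered at these points. By \eqref{strict}, $e_0\notin N$ and $D_p\le m-\delta$ on $\partial N$ for some $\delta>0$. We may take $\delta<\min\{m,\,D_p(e_0)-m,\,D_p(e_1)-m\}$. The deformation lemma \cite[Chapter II]{Struwe} provides $\eta\in(0,\delta)$ and a continuous map $\Phi:\mathbb S\to\mathbb S$, equal to the identity where $|D_p-m|\ge\delta$, such that
\[
\Phi\big(\{D_p>m-\eta\}\setminus N\big)\subset\{D_p\ge m+\eta\}.
\]
Choose a path from $e_0$ to $e_1$ on which $D_p>m-\eta$. It cannot meet $\partial N$, so it avoids $N$. Its image under $\Phi$ joins $e_0$ to $e_1$ inside $\{D_p\ge m+\eta\}$, which contradicts the definition of $m$.

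Hence there is exactly one critical point $e_p$ of positive level, and it is the global maximum point.

\textbf{Step 3: the case $p=p^*$.}
For $p<p^*$ and $t\ge0$, Young's inequality gives $t^p\le t^{p^*}+1-p/p^*$. With the HLS inequality and dominated convergence, this yields
\begin{equation}\label{young}
D_p\le D_{p^*}+C(p^*-p)\ \mbox{ on }\mathbb S,\qquad D_p(v)\to D_{p^*}(v)\ \mbox{ as }p\uparrow p^*\mbox{, for each }v .
\end{equation}

Let $u$ be a solution for the exponent $p^*$, and let $e=u/\|u\|_\lambda$. By \eqref{Pi}, $\lambda>0$, so Step 2 applies to every $p<p^*$. Fix a small $\varrho>0$. For $p<p^*$, the functional $D_p$ attains its maximum on the weakly compact set
\[
\{v:\ \|v\|_\lambda\le1,\ (v,e)_\lambda\ge1-\varrho^2/2\}.
\]
By homogeneity, a maximum point lies in $\{v\in\mathbb S:\|v-e\|_\lambda\le\varrho\}$. If $p$ is close to $p^*$, then \eqref{strict} for $D_{p^*}$ and \eqref{young} show that $D_p(v)<D_p(e)$ whenever $v\in\mathbb S$ and $\|v-e\|_\lambda=\varrho$. So the maximum point is critical for $D_p|_{\mathbb S}$, and it must be $e_p$.

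As $\varrho$ was arbitrary, $e_p\to e$ as $p\uparrow p^*$. This determines $e$ and proves uniqueness. Finally, for $v\in\mathbb S$,
\[
D_{p^*}(v)=\lim D_p(v)\le\limsup D_p(e_p)\le\lim D_{p^*}(e_p)=D_{p^*}(e).
\]
So $u$ has least energy.
\end{proof}

\section{Proof of Theorems \ref{range} and \ref{blow}}\label{s5}
The sharp Sobolev inequality \cite{Talenti} and the sharp HLS inequality \cite{Lieb83} combine to give
\begin{equation}\label{sharp}
S_*D_{p^*}(v)^{1/p^*}\le S\|v\|_{2^*}^2\le\int_{\R^n}|\nabla v|^2,\qquad v\in\dot H^1(\R^n),
\end{equation}
where $S$ and $S_*$ are the optimal constants. For $0\le v\not\equiv0$, equality holds in either step exactly when $v$ is a multiple of a translate of some $W_\delta=\big(\frac{\delta}{\delta^2+|x|^2}\big)^{\frac{n-2}2}$. These functions satisfy
\begin{equation}\label{bubble}
-\Delta W_\delta=n(n-2)W_\delta^{2^*-1},\qquad K\ast W_\delta^{p^*}=I_\mu W_\delta^{2^*-p^*}.
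\end{equation}
By scaling and density, $S_{0,p^*}=S_*$.

Fix $\lambda\in[0,\lambda_1)$, and let $u_p$ be the solution for $p<p^*$. By Theorem \ref{main} and \eqref{young},
\begin{equation}\label{energy}
\|u_p\|_\lambda^2=D_p(u_p)=S_{\lambda,p}^{\frac p{p-1}}\longrightarrow S_{\lambda,p^*}^{\frac{p^*}{p^*-1}}>0\qquad\mbox{as }p\uparrow p^* .
\end{equation}
We introduce
\[
M=u_p(0),\qquad \ell=M^{\frac{2p-2}{n+2-\mu}},\qquad \eta=\ell^{n-2}M^{-2},\qquad v_p(y)=M^{-1}u_p(y/\ell).
\]

\begin{lem}\label{resc}
Suppose that $M\to\infty$ along a sequence $p\uparrow p^*$. Then $S_{\lambda,p^*}=S_*$, $\eta\to1$, and
\[
v_p\to W:=(1+\gamma|y|^2)^{-\frac{n-2}2}\qquad\mbox{in }C^1_{loc}(\R^n).
\]
\end{lem}
\begin{proof}
In $B_\ell$ we have $-\Delta v_p=\lambda\ell^{-2}v_p+(K\ast v_p^p)v_p^{p-1}$. Moreover
\[
\int|\nabla v_p|^2=\eta\int|\nabla u_p|^2,\qquad D_p(v_p)=\eta D_p(u_p),
\]
and $\eta\le1$ once $M\ge1$, since $p<p^*$. So $v_p$ is bounded in $\dot H^1(\R^n)$. Being radial, nonincreasing and at most $1$, it satisfies $v_p\le C(1+|y|)^{-\frac{n-2}2}$. This bound controls $K\ast v_p^p$ and allows us to pass to the limit in it by dominated convergence.

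A subsequence therefore converges in $C^1_{loc}$ to a radial solution $v\in\dot H^1(\R^n)$ of $-\Delta v=(K\ast v^{p^*})v^{p^*-1}$ with $v(0)=1$. Then $\int|\nabla v|^2=D_{p^*}(v)$. By \eqref{sharp}, Fatou's lemma and \eqref{energy},
\[
S_*^{\frac{p^*}{p^*-1}}\le D_{p^*}(v)\le(\liminf\eta)\,S_{\lambda,p^*}^{\frac{p^*}{p^*-1}}.
\]
As $\eta\le1$ and $S_{\lambda,p^*}\le S_*$, equality holds throughout, $S_{\lambda,p^*}=S_*$ and $\eta\to1$. Thus $v$ is extremal in \eqref{sharp}, and \eqref{bubble} gives $v=W$. The limits do not depend on the subsequence.
\end{proof}

\subsection{Proof of Theorem \ref{range}}
\begin{proof}
The case $p<p^*$ was settled in Section \ref{s4}, so let $p=p^*$. By \eqref{Pi}, there is no solution for $\lambda\le0$.

Let $n=3$ and $0<\lambda\le\lambda_1/4$. Brezis and Nirenberg \cite{BN} proved that $\|v\|_\lambda^2\ge S\|v\|_6^2$ on $H^1_0(B)$ in this range. By Theorem \ref{main}, a solution $u$ would satisfy
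\[
S\|u\|_6^2\le\|u\|_\lambda^2=S_{\lambda,p^*}D_{p^*}(u)^{1/p^*}\le S_*D_{p^*}(u)^{1/p^*}.
\]
This gives equality in the first step of \eqref{sharp}, which is impossible for a function of compact support.

Now let $\lambda$ be in the stated range. Let $\varphi$ be a smooth cut-off in $B$, equal to $1$ near the origin, if $n\ge4$, and let $\varphi=\cos(\pi r/2)\mathbf 1_B$ if $n=3$. By the computations in \cite[Section 1]{BN}, for small $\delta$,
\[
\|\varphi W_\delta\|_\lambda^2\le\int_{\R^n}|\nabla W_1|^2-
\begin{cases}c\,\delta^2,&n\ge4,\\ c\,\delta,&n=3.\end{cases}
\]
By the positivity of $K$ and \eqref{bubble},
\[
D_{p^*}(\varphi W_\delta)\ge D_{p^*}(W_1)-2I_\mu\int_{\R^n}W_\delta^{2^*}(1-\varphi^{p^*}).
\]
The last integral is $O(\delta^n)$ if $n\ge4$ and $O(\delta^2)$ if $n=3$. Hence $S_{\lambda,p^*}<S_*$. By Lemma \ref{resc}, the subcritical solutions $u_p$ stay bounded in $L^\infty$ as $p\uparrow p^*$. A subsequence converges in $C^1(\overline B)$. The limit is nonzero by \eqref{energy}, so it solves \eqref{P}. It is the only solution by Theorem \ref{main}.
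\end{proof}

\subsection{Proof of Theorem \ref{blow}}
The decay estimate comes from the following lemma, so no Kelvin transform is needed.

\begin{lem}\label{theta}
If $\lambda=0$, then $\theta=-ru'/u$ is nondecreasing.
\end{lem}
\begin{proof}
Let $c_0=|u'(1)|$ and $g=\theta-c_0/u$. Then $ug=-ru'-c_0\in H^1_0(B)$, and \eqref{Lrel} gives
\[
-\Delta(ug)=hAg+c_0\,hA(1/u)-(n+2-\mu)h .
\]
Let $z\in H^1_0(B)$ solve $-\Delta z=c_0\,hA(1/u)$; the right-hand side is $O(1/d)$ and so lies in $H^{-1}(B)$. By Proposition \ref{mono}, $z/u$ is continuous and nondecreasing. Subtracting multiples of $u$ from $ug$ and from $z$, we obtain $\phi\in H^\perp$ and $z_0\in\mathcal C$ with $\phi=T\phi+z_0$. By Proposition \ref{coer}, $\phi=\sum_{k\ge0}T^kz_0$, so $g$ is nondecreasing. Hence so is $\theta=g+c_0/u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{blow}]
There is no solution for $\lambda=0$ and $p=p^*$. So $M\to\infty$, by \eqref{energy} and elliptic estimates, and Lemma \ref{resc} applies.

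Fix a small $\delta>0$. Since $-rW'/W\to n-2$ as $r\to\infty$, there is $R$ such that $-Rv_p'(R)/v_p(R)\ge n-2-\delta$ for $p$ close to $p^*$. By Lemma \ref{theta}, this inequality persists on $[R,\ell)$. Thus $v_p\le C(1+|y|)^{-(n-2-\delta)}$. If $\delta$ and $\epsilon$ are small enough, it follows that
\[
K\ast v_p^p\le C(1+|y|)^{-\mu},\qquad (K\ast v_p^p)v_p^{p-1}\le C(1+|y|)^{-n-1}.
\]
By dominated convergence, locally uniformly for $r\in(0,1]$,
\[
-\omega_nr^{n-1}Mu_p'(r)=\frac1\eta\int_{B_{\ell r}}(K\ast v_p^p)v_p^{p-1}\longrightarrow\int_{\R^n}(-\Delta W)=(n-2)\,\omega_n\gamma^{-\frac{n-2}2}.
\]
This proves the second assertion, and it gives $M^2\Pi\to(n-2)^2\omega_n\gamma^{-(n-2)}$. By \eqref{energy},
\[
\sigma(B)=D_p(u_p)\to\int_{\R^n}|\nabla W|^2=n(n-2)\,\gamma^{-\frac{n-2}2}\,\frac{\pi^{n/2}\Gamma(n/2)}{\Gamma(n)} .
\]
The first assertion now follows from $\Pi=\frac{(n-2)\epsilon}{p}\sigma(B)$, which is \eqref{Pi}, and from $\omega_n=2\pi^{n/2}/\Gamma(n/2)$.
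\end{proof}

\section{Proof of Proposition \ref{mono}}\label{s6}
Of the preceding results, this section uses only Lemma \ref{sym}. For continuous functions $\psi$ and $m>0$ on $[0,1)$, put
\[
\langle\psi\rangle_m(r)=\frac{\int_{B_r}m\psi}{\int_{B_r}m}.
\]
We call $\psi$ \emph{$m$-increasing} if $\psi\ge\langle\psi\rangle_m$ on $(0,1)$. By differentiation, this holds exactly when $\langle\psi\rangle_m$ is nondecreasing. The $m$-increasing functions form a convex cone, which contains all nondecreasing functions.

\begin{lem}\label{weight}
If $\psi$ is $m$-increasing, and $g>0$ is continuous and nonincreasing, then $\psi$ is $gm$-increasing.
\end{lem}
\begin{proof}
For $s\le r$ we have $\langle\psi\rangle_m(s)\le\langle\psi\rangle_m(r)\le\psi(r)$, that is, $\int_{B_s}m(\psi-\psi(r))\le0$. The function $g\mathbf 1_{B_r}$ is a positive superposition of the functions $\mathbf 1_{B_s}$ with $s\le r$. Hence $\int_{B_r}gm(\psi-\psi(r))\le0$.
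\end{proof}

\begin{lem}\label{riesz}
If $f$ is as in Proposition \ref{mono}, then $Pf$ is $V$-increasing.
\end{lem}
\begin{proof}
The function $Pf$ is continuous, since $u^pf$ is bounded. Fix $r\in(0,1)$. For $|y|=t$, let $k(r,t)$ and $\bar k(r,t)$ be the means of $K(\cdot-y)$ over $\partial B_r$ and over $B_r$. Let $\overline V$ be the mean of $V$ over $B_r$, and put
\[
q(t)=\frac{k(r,t)}{\bar k(r,t)}\quad(t\ne r),\qquad q_0=\frac{V(r)}{\overline V},\qquad d\pi(t)=\omega_n\,\bar k(r,t)\,u^p(t)\,t^{n-1}dt .
\]
By Fubini's theorem,
\[
V(r)\,Pf(r)=\int_0^1qf\,d\pi,\qquad \overline V\,\langle Pf\rangle_V(r)=\int_0^1f\,d\pi .
\]
Therefore
\begin{equation}\label{sign}
V(r)\big(Pf(r)-\langle Pf\rangle_V(r)\big)=\int_0^1(q-q_0)f\,d\pi,\qquad\int_0^1(q-q_0)\,d\pi=0 .
\end{equation}
We claim that there are no $t_1<t_2$ with $q(t_1)>q_0>q(t_2)$.

Suppose first that $\mu\le n-2$. By Lemma \ref{kernel}$(a)$, $k(s,t)/k(r,t)$ is nonincreasing in $t$ for each $s<r$. Averaging in $s$ shows that $1/q$ is nonincreasing, which proves the claim.

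Suppose next that $\mu>n-2$. The function $\bar k(r,\cdot)=|B_r|^{-1}K\ast\mathbf 1_{B_r}$ is nonincreasing. By Lemma \ref{kernel}$(b)$, $k(r,\cdot)$ is nondecreasing on $(0,r)$. Hence $q$ is nondecreasing on $(0,r)$. For $t>r$, the same lemma gives $k(s,t)\le k(r,t)$ for all $s<r$, so $q(t)\ge1$. Since $V$ is nonincreasing, $q_0\le1$. The claim follows.

By the claim and the second identity in \eqref{sign}, either $q=q_0$ almost everywhere, or there is $t_0\in(0,1)$ such that $q\le q_0$ on $(0,t_0)$ and $q\ge q_0$ on $(t_0,1)$. In the first case the right-hand side of the first identity in \eqref{sign} vanishes. In the second it equals $\int_0^1(q-q_0)(f-f(t_0))\,d\pi\ge0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{mono}]
The function $hAf$ is continuous in $B$ and is $O(1+d^{p-2})$, so it is integrable in $r$. Thus $z\in C^1[0,1]$, and $z/u$ extends continuously to $[0,1]$. Since $p-1-\kappa\ge0$, Lemma \ref{riesz} shows that $Af$ is $V$-increasing.

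Let $\lambda\ge0$, so that $L_0=-\Delta-\lambda$. Let $j$ be the radial solution of $-\Delta j=\lambda j$ with $j(0)=1$. As $0\le\lambda<\lambda_1$, it is positive and nonincreasing on $[0,1]$. By Lemma \ref{weight} with $g=ju^{p-1}$, the function $\langle Af\rangle_{jh}$ is nondecreasing. Integrating the equations $L_0z=hAf$ and $L_0u=h$ against $j$ over $B_r$ gives
\[
-\omega_nr^{n-1}j^2\Big(\frac zj\Big)'=\int_{B_r}jh\,Af,\qquad
-\omega_nr^{n-1}j^2\Big(\frac uj\Big)'=\int_{B_r}jh .
\]
With $w=-(u/j)'>0$ and $z(1)=u(1)=0$, we conclude that
\[
\frac{z(r)}{u(r)}=\frac{\int_r^1\langle Af\rangle_{jh}(t)\,w(t)\,dt}{\int_r^1w(t)\,dt}.
\]
This is the mean over $(r,1)$ of a nondecreasing function with respect to a fixed weight. So it is nondecreasing in $r$.

Let $\lambda<0$, so that $L_0u=0$. Integrating the equation for $z$ against $u$ over $B_r$ gives
\[
-\omega_nr^{n-1}u^2\Big(\frac zu\Big)'=\int_{B_r}Af\,d\sigma ,
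\]
and testing it with $u$ gives $\int_BAf\,d\sigma=0$. By Lemma \ref{weight} with $g=u^p$, the function $\langle Af\rangle_{Vu^p}$ is nondecreasing. It tends to $0$ as $r\to1$, so it is nonpositive. Hence $(z/u)'\ge0$.
\end{proof}

\appendix
\section{Technical lemmata}

\begin{lem}\label{kernel}
Let $k(r,t)=k(t,r)$ be the mean of $|x-y|^{-\mu}$ over $|x|=r$, where $|y|=t$.
\begin{itemize}
\item[$(a)$] If $\mu\le n-2$ and $0<s<r$, then $k(s,t)/k(r,t)$ is nonincreasing in $t>0$.
\item[$(b)$] If $\mu>n-2$, then $k(r,t)$ is nondecreasing in $r\in(0,t)$.
\end{itemize}
\end{lem}
\begin{proof}
We have $\Delta K=\mu(\mu+2-n)|x|^{-\mu-2}$ away from the origin. So $K$ is subharmonic there when $\mu>n-2$, which gives $(b)$.

For $(a)$, let $\alpha=(n-2-\mu)/2\ge0$. For $r<t$, expanding the spherical mean in powers of the Laplacian gives the classical formula
\[
k(r,t)=t^{-\mu}\,{}_2F_1\Big(\frac\mu2,-\alpha;\frac n2;\frac{r^2}{t^2}\Big)
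=c\,t^{-\mu}\int_0^1\xi^{\frac\mu2-1}(1-\xi)^{\alpha}\Big(1-\frac{r^2}{t^2}\xi\Big)^{\alpha}d\xi ,
\]
where the second equality is Euler's integral. The substitution $\xi=t^2/\tau^2$ yields
\[
k(r,t)=2c\int_{\max\{r,t\}}^\infty\Big(1-\frac{r^2}{\tau^2}\Big)^{\alpha}\Big(1-\frac{t^2}{\tau^2}\Big)^{\alpha}\tau^{-\mu}\,\frac{d\tau}\tau .
\]
By symmetry and continuity this holds for all $r,t>0$. The integrand, extended by zero, is a log-concave function of $(\log r,\log t,\log\tau)$. By Pr\'ekopa's theorem \cite{Prekopa}, marginals of log-concave functions are log-concave. Together with homogeneity, this gives $k(r,t)=r^{-\mu}\exp F(\log t-\log r)$ with $F$ concave. Then $F(\log t-\log s)-F(\log t-\log r)$ is nonincreasing in $t$, which is $(a)$.
\end{proof}

\begin{lem}\label{reg}
If $\phi\in H^1_0(B)$ and $|\Delta\phi|\le C(|\phi|/d+K\ast|\phi|)$, then $\phi\in W^{2,q}(B)$ for all $q<\infty$. In particular, this holds for the eigenfunctions of $T$.
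\end{lem}
\begin{proof}
If $\phi\in W^{1,q}_0(B)$ with $q\ge2$, then $\Delta\phi\in L^q(B)$ by the inequalities of Hardy and Young. Hence $\phi\in W^{2,q}(B)$. We iterate, using the Sobolev embedding. The eigenfunctions of $T$ satisfy the hypothesis by \eqref{hardy}.
\end{proof}

\begin{lem}\label{taylor}
Let $u$ solve \eqref{P} with $1<p\le p^*$. As $\phi\to0$ in $H^1_0(B)$,
\[
D_p(u+\phi)=D_p(u)+2p\int_Bh\phi+p\big(\|\phi\|^2_\lambda-Q(\phi,\phi)\big)+o(\|\phi\|^2_\lambda).
\]
\end{lem}
\begin{proof}
For $p>2$, the functional $D_p$ is of class $C^2$ and this is Taylor's formula. Let $p\le2$, and write $(u+\phi)_+^p=u^p+pu^{p-1}\phi+R$. With $s=\min\{p-1,\frac2{n-2}\}$, we have the elementary bounds
\[
|R|\le C|\phi|^p,\qquad\Big|R-\frac{p(p-1)}2u^{p-2}\phi^2\Big|\le Cu^{p-2-s}|\phi|^{2+s}\le C\,\frac{|\phi|^{2+s}}{d}.
\]
The first gives $\|R\|_{2n/(2n-\mu)}=O(\|\phi\|_\lambda^p)=o(\|\phi\|_\lambda)$. By the HLS inequality,
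\[
D_p(u+\phi)=D_p(u)+2p\int_Bh\phi+2\int_BVR+p^2\int_Bu^{p-1}\phi\;K\ast(u^{p-1}\phi)+o(\|\phi\|^2_\lambda).
\]
Since $\int|\phi|^{2+s}/d\le\|\phi/d\|_2\|\phi\|_{2+2s}^{1+s}\le C\|\phi\|_\lambda^{2+s}$, the second bound gives
\[
2\int_BVR=p(p-1)\int_BVu^{p-2}\phi^2+o(\|\phi\|^2_\lambda).\qedhere
\]
\end{proof}

\end{document}
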